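\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Nu}{{\rm Nu}}
\newcommand{\Ra}{{\cal R}}
\newcommand{\Pn}{{\cal P}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title{Aspect ratio independent bounds on charge transport in turbulent electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove upper bounds on the Nusselt number $\Nu$ of an annular film driven
between coplanar electrodes, keeping the full nonlocal relation between surface
charge and potential. At forcing $\Ra\ge2$, every regular solution, turbulent or
not, obeys $\ln\Nu\le C\Ra^{1/4}(\ln\Ra)^{1/2}$, with $C$ independent of the
aspect ratio $\Gamma$ and of the Prandtl-like parameter. Steady states obey the
linear bound $\Nu\le[2+8g(\Gamma)\sqrt{\Ra/27}]^2$, where $g<1.64$ is explicit
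and tends to $1$ as $\Gamma\to\infty$. At sufficiently small $\Gamma$, all
solutions obey $\Nu\le C\Ra(\ln\Ra)^2$ and conduction is the only steady state.
The function ${\rm F}(\Gamma)$ of the existing scaling theory diverges as
$\Gamma\to0$, and so cannot describe that limit. The proofs use test functions
that follow the flow.
\end{abstract}

\maketitle

Two kinds of theory address heat transport in turbulent Rayleigh-B\'enard
convection (RBC). Scaling theories such as that of Grossmann and Lohse
(GL)~\cite{GL} estimate the Nusselt number $\Nu$ from assumptions about the
boundary layers and the bulk. Variational methods~\cite{howard,DC} bound it using
the equations of motion alone. A smectic film suspended across an annulus and
driven by a dc voltage is an electrical counterpart of RBC whose aspect ratio
$\Gamma$ is easily changed. Tsai, Daya and Morris~\cite{TDM04,TDM05} measured its
charge transport for $0.3\le\Gamma\le17$ and adapted the GL theory to it, obtaining
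\begin{equation}
\Nu\sim{\rm F}(\Gamma)\Ra^\gamma\Pn^\delta,\quad
{\rm F}=\frac{\Gamma+\pi}{\pi}\ln\frac{\Gamma+2\pi}{\Gamma}.
\label{scaling}
\end{equation}
Here $\Ra$ and $\Pn$ play the roles of the Rayleigh and Prandtl numbers.

In this Letter we determine how large $\Nu$ can be without assuming anything
about the organization of the flow. We show that it is bounded by a function of
$\Ra$ alone, uniformly in $\Gamma$ and $\Pn$. This gives rigorous support to the
saturation of the transport at large $\Gamma$ proposed in Ref.~\cite{TDM04}, and
it rules out the growth of ${\rm F}$ as $\Gamma\to0$. For steady flows we obtain a
power law with explicit dependence on $\Gamma$.

Earlier theory for the annular film includes linear stability
analysis~\cite{daya99} and numerical simulation~\cite{dns,bonito}.
Equation~(\ref{scaling}) was derived by taking the charge proportional to the
local potential. Global regularity and long-time behavior have been established
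for related models, with electrodes that extend perpendicular to the film or with
periodic boundary conditions~\cite{CEIV,AI}. We know of no published bound on
$\Nu$ for the coplanar electrodes of the experiments. The RBC arguments do not
carry over directly. The potential has no evident maximum principle, and $\Ra$
does not contain the film width, so a boundary layer is not stabilized by being thin.

The film occupies $r_i<r<r_o$ in the plane $z=0$ and has width $d=r_o-r_i$. We write
\[
\Gamma=\frac{2\pi r_i}{d},\quad \alpha=\frac{r_i}{r_o},\quad
L=\ln\frac1\alpha=\ln\Bigl(1+\frac{2\pi}{\Gamma}\Bigr),
\]
so that ${\rm F}=L(r_o+r_i)/d$ and $L\le{\rm F}\le L+2$. Let $V$ be the applied
voltage, and let $\sigma$, $\eta$ and $\rho$ be the two-dimensional conductivity,
viscosity and density. Then $\Ra=\epsilon_0^2V^2/\sigma\eta$ and
$\Pn=\epsilon_0\eta/\rho\sigma d$. We measure length, time, potential and charge
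density in units of $d$, $\epsilon_0d/\sigma$, $V$ and $\epsilon_0V/d$. With
$D_t=\partial_t+\bu\cdot\nabla$ and $\nabla\cdot\bu=0$, the model of
Refs.~\cite{daya99,TDM05} is
\begin{eqnarray}
\Pn^{-1}D_t\bu&=&-\nabla p+\nabla^2\bu-\Ra\,q\nabla\psi,\label{ns}\\
D_tq&=&\nabla^2\psi,\label{ct}\\
q&=&-2\partial_z\Phi|_{z=0^+}=2\Lambda\psi .\label{maxwell}
\end{eqnarray}
The velocity vanishes at both edges and is extended by zero. The potential $\psi$
equals $1$ for $r\le r_i$ and $0$ for $r\ge r_o$. Its harmonic extension to $z>0$
is $\Phi$, and $\Lambda$ is the Fourier multiplier $|{\bf k}|$ on the whole plane.

Unless marked otherwise, integrals and $L^2$ norms $\|\cdot\|$ are taken over the
film. We write $C$ and $c$ for large and small absolute constants, and
$A\lesssim B$ for $A\le CB$. By a solution we mean one that exists for $t\ge0$, has
Lipschitz velocity on finite time intervals and square-integrable $\nabla\psi$, and
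is regular enough for the integrations by parts below. This allows the logarithmic
singularity of $q$ at the edges. No measure of regularity enters the bounds.
Parseval's identity on the plane gives
\begin{equation}
\|q\|\le2\|\nabla\psi\| .\label{parseval}
\end{equation}

The conduction state has $\psi_0=\ln(r_o/r)/L$ on the film and carries the current
$I_c=\|\nabla\psi_0\|^2=2\pi/L$. In general, the current through the circle of
radius $r$, averaged with weight $dr/Lr$, is
\begin{equation}
I=\int(\nabla\psi-q\bu)\cdot\nabla\psi_0 .\label{current}
\end{equation}
We define $\Nu$ as the upper limit of the time averages of $I/I_c$. Put
$\phi=\psi-\psi_0$. Multiplying Eq.~(\ref{ct}) by $\phi$ and Eq.~(\ref{ns}) by
$\bu/\Ra$, and adding, we obtain the power balance
\begin{equation}
\frac{dE}{dt}+J+K=I,\quad J=\|\nabla\psi\|^2,\quad K=\frac{\|\nabla\bu\|^2}{\Ra},
\label{power}
\end{equation}
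where $E=\int\phi\Lambda\phi+\|\bu\|^2/(2\Ra\Pn)\ge0$ and $J=I_c+\|\nabla\phi\|^2$.

This balance differs from the dissipation relations behind Eq.~(\ref{scaling}). In
our units, those state that the means of $J$ and $K$ are $\Nu\,I_c$ and
$(\Nu-1)I_c/2$. Their sum exceeds the supplied power whenever $\Nu>1$. Indeed, if
$q\propto\psi$ is imposed on the full fields, the force $q\nabla\psi$ is a gradient
and drives no flow. We therefore keep Eq.~(\ref{maxwell}) throughout.

Our results hold for every $\Pn$. For $\Ra\ge2$ and every $\Gamma$, all solutions satisfy
\begin{equation}
\ln\Nu\le C\,\Ra^{1/4}(\ln\Ra)^{1/2},\label{main}
\end{equation}
and at small $\Gamma$ they satisfy
\begin{equation}
\Nu\le C\,\Ra(\ln\Ra)^2\quad{\rm if}\ \ L\ge C\,\Ra^{1/2}\ln\Ra .\label{wide}
\end{equation}
For every $\Ra$ and $\Gamma$, all steady states satisfy
\begin{eqnarray}
\Nu^{1/4}-\Nu^{-1/4}&\le&\Bigl(\frac{64}{27}\,g^2\,\Ra\Bigr)^{1/4},\label{steady}\\
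g(\Gamma)&=&\frac{2(1-\sqrt\alpha)}{L}+\frac{2(1-\alpha)}{\pi}.\label{gdef}
\end{eqnarray}
Squaring gives $\Nu\le[2+8g\sqrt{\Ra/27}]^2$. The function $g$ is less than
$1+2/\pi$ and tends to $1$ as $\Gamma\to\infty$. For a ring of $m\ge2$ identical
vortex pairs, meaning a steady state invariant under rotation by $2\pi/m$, we may
replace $g$ by $4/L$. Finally,
\begin{equation}
\mbox{every steady state has}\ \bu=0,\ \psi=\psi_0\ \ {\rm if}\ L\ge C\Ra^2 .
\label{unique}
\end{equation}

All four statements come from one identity. Let $\zeta(\bx,t)$ be a Lipschitz
function equal to $1$ at $r_i$ and $0$ at $r_o$. Multiplying Eq.~(\ref{ct}) by
$\zeta-\psi_0$ gives
\begin{equation}
I=\int(\nabla\psi\cdot\nabla\zeta-qD_t\zeta)+\frac{d}{dt}\int q(\zeta-\psi_0).
\label{test}
\end{equation}
Test functions are a standard means of bounding scalar transport~\cite{TDG,DT}. We
choose $\zeta$ according to the velocity field, so that it is nearly constant
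along particle paths.

We begin with steady states. The choice of $\zeta$ is suggested by the theory of
cellular flows, where the flux is carried in thin layers about the
separatrices~\cite{childress,FP,heinze}, but we need no information about the cells.
Let $S$ be the stream function, with $S=0$ at $r_i$. Then $|\nabla S|=|\bu|$,
$\bu\cdot\nabla S=0$ and $\|\nabla^2S\|=\|\nabla\bu\|$. We take
\begin{equation}
\varrho=\max(r,\,r_i+2|S|),\quad
\zeta=\frac1L\max\Bigl(0,\ln\frac{r_o}{\varrho}\Bigr).
\end{equation}
This has the required edge values even if there is a net azimuthal flow. It
vanishes where $|S|\ge1/2$. Where $\varrho=r$, we have $|\nabla\zeta|=1/Lr$ and
$|\bu\cdot\nabla\zeta|\le|\bu|/L\varrho$. In the rest of the set $|S|<1/2$, we have
$|\nabla\zeta|=2|\bu|/L\varrho$ and $\bu\cdot\nabla\zeta=0$. Hence
Eqs.~(\ref{parseval}) and (\ref{test}) give
\begin{equation}
I\le J^{1/2}\Bigl(I_c^{1/2}+\frac{\sqrt{8X}}{L}\Bigr),\quad
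X=\int_{|S|<1/2}\frac{|\bu|^2}{\varrho^2}.\label{IX}
\end{equation}

Although $X$ is quadratic in the velocity, it has a bound linear in $\|\nabla\bu\|$.
Define
\[
G(S,r)=\int_0^S\frac{{\bf 1}_{|s|<1/2}\,ds}{\max(r,\,r_i+2|s|)^2},
\]
and let $G_r$ be its derivative at fixed $S$. Direct integration yields
\begin{eqnarray*}
|G|&\le&\frac1{2r}\Bigl(2-\frac{r_i}{r}-\frac{r}{r_o}\Bigr)\le\frac{1-\sqrt\alpha}{r},\\
|G_r|&\le&\frac{r-r_i}{r^3}\le\frac{1-\alpha}{r^2}.
\end{eqnarray*}
Since $\nabla S=0$ at both edges, an integration by parts gives
$X=-\int(G\nabla^2S+G_r\partial_rS)$. We have $\|1/r\|^2=2\pi L$, and Poincar\'e's
inequality in the variable $\ln r$ reads
\begin{equation}
\|\bu/r\|\le(L/\pi)\|\nabla\bu\| .\label{poincare}
\end{equation}
Therefore $X\le\frac12gL(2\pi L)^{1/2}\|\nabla\bu\|$, that is,
$8X/L^2\le4g(I_c\Ra K)^{1/2}$. We insert this in Eq.~(\ref{IX}), use $J\le I$ in the
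first term, and divide by $I_c^{1/4}I^{3/4}$ to find
\begin{equation}
\Nu^{1/4}-\Nu^{-1/4}\le2\Bigl(g^2\Ra\,\frac{J^2K}{I^3}\Bigr)^{1/4}.\label{key}
\end{equation}
Because $J+K=I$, we have $J^2K\le4I^3/27$, which proves Eq.~(\ref{steady}). With
$m$-fold symmetry the Cartesian components of $\bu$ have zero mean on each circle.
Then $\|\bu/r\|\le\|\nabla\bu\|$ can replace Eq.~(\ref{poincare}), and $4/L$ can
replace $g$.

To prove Eq.~(\ref{unique}) we use the fact that a charge distribution exerts no
net force on itself. The Maxwell stress
${\sf T}=\nabla_3\Phi\otimes\nabla_3\Phi-\frac12|\nabla_3\Phi|^2{\sf 1}$ has zero
divergence for $z>0$. If ${\bf v}$ is the harmonic extension of $\bu$, then
\begin{equation}
\int q\,\bu\cdot\nabla\psi=2\int_{z>0}\nabla_3{\bf v}:{\sf T}.\label{stress}
\end{equation}
Harmonic extension maps $L^2$ of the plane into $L^3$ of the half space. To see
this, put $f_z=e^{-z\Lambda}f$ and take norms on the whole plane. The H\"older and
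Sobolev inequalities give
$\|f_z\|_{L^3}^3\lesssim\|f\|\,\|\Lambda^{1/2}f_z\|^2$, whose integral over $z$ is
$\|f\|^3/2$.

The left side of Eq.~(\ref{stress}) vanishes for the axisymmetric potential
$\psi_0$. We subtract that case and bound each of the three gradients on the right
in $L^3$. Since Eq.~(\ref{ns}) gives
$\|\nabla\bu\|^2=-\Ra\int q\,\bu\cdot\nabla\psi$, the result is
\begin{equation}
\|\nabla\bu\|\lesssim\Ra J^{1/2}\|\nabla\phi\|\le\Ra J .\label{selfforce}
\end{equation}
Thus $K\lesssim\Ra J^2$, and Eq.~(\ref{key}) becomes
$1-\Nu^{-1/2}\lesssim(\Ra^2/L)^{1/4}$. For $L\ge C\Ra^2$ it follows that $\Nu\le4$
and $J\le8\pi/L$. Equations~(\ref{parseval})--(\ref{power}), (\ref{poincare}) and
(\ref{selfforce}) now give
\begin{eqnarray*}
\|\nabla\phi\|^2\le I-I_c&=&-2\int(\Lambda\phi)\,\bu\cdot\nabla\psi_0\\
&\le&\frac2\pi\|\nabla\phi\|\,\|\nabla\bu\|
\lesssim\frac{\Ra}{\sqrt L}\|\nabla\phi\|^2 .
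\end{eqnarray*}
This forces $\phi=0$, and then $\bu=0$.

We turn to arbitrary time dependence. Suppose that on each interval $[0,T]$ there
is a test function with
\begin{equation}
\|\nabla\zeta\|^2\le HI_c,\qquad
\|D_t\zeta\|\le\frac{\|\nabla\bu\|}{2\sqrt\Ra}\label{criterion}
\end{equation}
at almost every time, where $H$ does not depend on $T$. Then $\Nu\le4H$. Indeed,
the first integral in Eq.~(\ref{test}) is at most $HI_c+J/4+(J+K)/2$, so
Eq.~(\ref{power}) gives
\[
\frac I4\le HI_c+\frac{d}{dt}\Bigl[\int q(\zeta-\psi_0)-\frac34E\Bigr].
\]
The integral in the bracket equals twice the product of $\Lambda^{1/2}\psi$ and
$\Lambda^{1/2}(\zeta-\psi_0)$ in $L^2$ of the plane. Its magnitude is thus at most
$1+E^{1/2}$ times a constant depending on $H$ and $\Gamma$. The bracket is therefore
bounded above at $t=T$ and below at $t=0$, independently of $T$. Averaging in time
proves the claim.

The classical choice is a fixed profile that varies logarithmically with the
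distance from a wall~\cite{hopf}. If it spans a ratio $e^n$ of distances, Hardy's
inequality gives $\|D_t\zeta\|\lesssim\|\nabla\bu\|/n$ with
$H\lesssim{\rm F}e^{Cn}$. This yields only $\Nu\le{\rm F}\exp(C\Ra^{1/2})$. We gain
almost another factor of $n$ with two devices.

The first device is a marker with a fading memory. Take a smooth function
$0\le w(\bx)\le1$, a bounded rate $\kappa(t)\ge0$ and a constant $A$ such that
$\int|\bu\cdot\nabla w|\le A\kappa$. Let ${\bf Y}(s)$ be the particle path through
$\bx$ at time $t$, and set
\[
h(\bx,t)=\max_{0\le s\le T}w({\bf Y}(s))\,\mu(s,t),\quad
\mu=e^{-\left|\int_s^t\kappa\right|}.
\]
This function is Lipschitz, and
\begin{equation}
w\le h\le1,\quad|D_th|\le\kappa h,\quad\int h\le\int w+2A .\label{marker}
\end{equation}
The first two properties follow from the definition. For the third, $\mu$
decreases as $s$ moves away from $t$, so that
\[
h\le w(\bx)+\int_0^T\mu(s,t)\,|\bu\cdot\nabla w|({\bf Y}(s),s)\,ds .
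\]
We integrate over $\bx$, noting that the flow preserves area and that
$\int_0^T\mu\kappa\,ds\le2$.

Stirring may make $\nabla h$ arbitrarily large. The second device removes this
difficulty by smoothing over many scales at once. Such kernels and their
commutators are familiar in the theory of mixing~\cite{BJ,leger,HSSS}. Let $m_0\ge0$
be smooth and radial, with unit integral and support in the unit disk. For $a>0$
and $n\ge1$, set
\[
M(\bz)=\frac1n\int_{ae^{-n}/4}^{a/4}m_0(\bz/\lambda)\,\frac{d\lambda}{\lambda^3}.
\]
This kernel has unit integral, is supported in $|\bz|\le a/4$, and has
$\|\nabla M\|_{L^1}\lesssim e^n/a$. For a Lipschitz function $0\le f\le1$ on the
plane, $D_t(M*f)=M*D_tf+Z$, where
\[
Z(\bx)=\int[\bu(\bx)-\bu(\bx-\bz)]\cdot\nabla M(\bz)\,f(\bx-\bz)\,d^2z .
\]
By incompressibility, $Z$ vanishes wherever $f$ is constant within distance $a/4$.
Incompressibility also lets us write
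\[
nZ=\sum_{i,j}\int N_{ij}(\bz)f(\bx-\bz)\int_0^1\partial_ju_i(\bx-s\bz)\,ds\,d^2z
\]
with $N_{ij}=n(z_j\partial_iM-\frac12\delta_{ij}\,\bz\cdot\nabla M)$. Each $N_{ij}$
is an integral over $d\lambda/\lambda$ of $L^1$-normalized dilates of one smooth,
compactly supported function of zero mean. Hence
\begin{equation}
|N|\lesssim|\bz|^{-2},\quad|\nabla N|\lesssim|\bz|^{-3},\quad|\widehat N|\lesssim1,
\label{CZ}
\end{equation}
uniformly in $a$ and $n$.

We now use the theorem of Seeger, Smart and Street~\cite{SSS} on Christ-Journ\'e
commutators (see also Ref.~\cite{HSSS}). In the case we need, it states that for any
kernel obeying Eq.~(\ref{CZ}), the function
$\int N(\bz)f(\bx-\bz)\int_0^1\beta(\bx-s\bz)\,ds\,d^2z$ has $L^2$ norm at most
$C\|f\|_{L^\infty}\|\beta\|_{L^2}$. Let $W$ be any set containing all points within
$a/2$ of the support of $\nabla f$. Then $Z$ is supported in $W$ and is unchanged
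when $\nabla\bu$ is replaced by zero outside $W$. Consequently
\begin{equation}
\|Z\|\lesssim n^{-1}\|\nabla\bu\|_{L^2(W)} .\label{comm}
\end{equation}

We apply these devices first at the outer electrode. Let $y=r_o-r$, fix
$\varepsilon,\ell\le1/16$, and put $a=\varepsilon\ell$. Divide the outer circle into
equal arcs of length comparable to $\ell$. About the $j$th division point, let $Q_j$
be the polar box $0<y<\ell$ that extends two arcs to either side, and let $Q_j'$ be
the box that extends one arc to either side. Choose $\chi_j\ge0$ supported in the
closure of $Q_j'$, with $|\nabla\chi_j|\lesssim1/\ell$ and $\sum_j\chi_j\le1$, the sum
being $1$ for $y\le\ell/2$. Choose $w_j$ equal to $1$ on $Q_j'\cap\{y\le a\}$ and $0$
outside $Q_j\cap\{y<2a\}$, with $|\nabla w_j|\lesssim1/a$.

Let $e_j=\|\nabla\bu\|_{L^2(Q_j)}$, and take the rate $\kappa_j=e_j/\ell$, which is
the rms velocity gradient in the box up to a constant. The no-slip condition gives
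\[
\int|\bu\cdot\nabla w_j|\lesssim\int_{Q_j\cap\{y<2a\}}|\nabla\bu|
\lesssim\varepsilon^{1/2}\ell^2\kappa_j .
\]
By Eq.~(\ref{marker}), the marker $h_j$ has
$\int h_j\lesssim\varepsilon^{1/2}\ell^2$. It thus fills only a small part of a box,
however fast the flow. The function $f=1-\sum_j\chi_jh_j$ is $0$ for $y\le a$ and $1$
for $y\ge\ell$, and we extend it to the plane by these constants. The boxes have
bounded overlap, and the Sobolev inequality gives
$\|\bu\|_{L^4(Q_j)}^2\lesssim\ell e_j^2$. Therefore
\begin{eqnarray}
\|D_tf\|^2&\lesssim&\sum_j\Bigl[\kappa_j^2\int h_j
+\frac{\|\bu\|_{L^4(Q_j)}^2}{\ell^2}\Bigl(\int h_j\Bigr)^{1/2}\Bigr]\nonumber\\
&\lesssim&\varepsilon^{1/4}\|\nabla\bu\|^2 .\label{rough}
\end{eqnarray}

We make this construction at each of the scales $\ell=\varepsilon^b$,
$b=1,\dots,B$, and average:
\begin{equation}
\zeta=\frac1B\sum_{b=1}^BM_b*f_b .\label{average}
\end{equation}
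In Eq.~(\ref{comm}) we may take for $W$ the ring $a/2<y<2\ell$. Only consecutive
rings overlap, so the commutators add in quadrature. It follows that
\begin{equation}
\|D_t\zeta\|\lesssim\Bigl(\varepsilon^{1/8}+\frac1{nB}\Bigr)\|\nabla\bu\| .
\label{gain}
\end{equation}
Also $|\nabla\zeta|\lesssim e^n\varepsilon^{-B-1}$. The film has area
$\pi(r_o+r_i)$, so we may take $H\lesssim{\rm F}e^{2n}\varepsilon^{-2B-2}$. The choices
\[
\varepsilon=\frac{c}{\Ra^4},\quad
B=\Bigl\lceil\frac{\Ra^{1/4}}{\sqrt{\ln\Ra}}\Bigr\rceil,\quad
n=C\Ra^{1/4}\sqrt{\ln\Ra}
\]
satisfy Eq.~(\ref{criterion}) and give
\begin{equation}
\Nu\le{\rm F}(\Gamma)\exp\bigl[C\Ra^{1/4}(\ln\Ra)^{1/2}\bigr].\label{withF}
\end{equation}

To remove the factor ${\rm F}$, we treat large $L$ by placing the markers around the
inner electrode. Now let $\ell=r_o\varepsilon^b$ and $a=\varepsilon\ell$, with
$b=1,\dots,B$ and $B=\lfloor L/\ln(1/\varepsilon)\rfloor-2$. Provided
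$L\ge4\ln(1/\varepsilon)$, we have $B\ge L/[4\ln(1/\varepsilon)]$ and $a\ge16r_i$ for
every $b$. Let $w$ be a radial cutoff that falls from $1$ to $0$ between $r=a$ and
$2a$, and let $\chi$ do the same between $\ell/2$ and $\ell$.

Integrating radially from the wall shows that on every circle
$\oint|\bu|^2d\vartheta\le U^2$, where $\vartheta$ is the polar angle and
$U^2=L\|\nabla\bu\|^2$. With $\kappa=U/\ell$ we get
$\int|\bu\cdot\nabla w|\lesssim aU=\varepsilon\ell^2\kappa$, and so
$\int h\lesssim\varepsilon\ell^2$. Take $f=\chi h$, extended by $1$ over the inner
electrode and $0$ over the outer one, and let $W$ be the ring $a/2<r<2\ell$. On the
annulus $\ell/2<r<\ell$ we split $\bu$ into its mean, of size $\lesssim U$, and a
remainder controlled by Poincar\'e's inequality. This gives
\[
\|D_tf\|^2\lesssim\varepsilon U^2+\|\nabla\bu\|^2_{L^2(W)} .
\]
We smooth with $n=1$. By Eq.~(\ref{comm}), $D_t(M*f)$ obeys the same estimate.
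Moreover,
$\|\nabla(M*f)\|^2\lesssim a^{-2}(\pi r_i^2+\int h)\lesssim1/\varepsilon$.

Both $D_t(M*f)$ and $\nabla(M*f)$ are supported in $W$, and again only consecutive
rings overlap. The average (\ref{average}) therefore has
\[
\|D_t\zeta\|^2\lesssim\Bigl(\frac{\varepsilon L}{B}+\frac1{B^2}\Bigr)\|\nabla\bu\|^2,
\qquad H\lesssim\frac{L}{\varepsilon B}.
\]
Choose $\varepsilon=c/(\Ra\ln\Ra)$. If $L\ge C\Ra^{1/2}\ln\Ra$, then
Eq.~(\ref{criterion}) holds with
$H\lesssim\varepsilon^{-1}\ln(1/\varepsilon)\lesssim\Ra(\ln\Ra)^2$. This proves
Eq.~(\ref{wide}), and with it Eq.~(\ref{main}) in that range of $L$. For smaller $L$,
the factor ${\rm F}\le L+2$ in Eq.~(\ref{withF}) is absorbed by the exponential. This
completes the proof of Eq.~(\ref{main}).

These results can be compared directly with Eq.~(\ref{scaling}). At fixed $\Ra$ and
$\Pn$, the scaling theory predicts $\Nu\propto\ln(1/\Gamma)$ as $\Gamma\to0$.
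Equation~(\ref{wide}) excludes this for all solutions. For steady states the limit
is known exactly, since Eq.~(\ref{unique}) gives $\Nu=1$. The derivation of ${\rm F}$
assumes equal boundary layers at the two electrodes~\cite{TDM05}, which is least
plausible in this limit. Our conclusion concerns aspect ratios below the measured
range, and does not contradict the data of Ref.~\cite{TDM04}. At large $\Gamma$, the
bound (\ref{steady}) approaches a finite limit, as ${\rm F}$ does. It restricts the
steady current to grow no faster than $V^3$.

Several questions remain open. The bounds lie far above the measured Nusselt numbers
and do not determine the exponent $\gamma$. We have not shown that they are attained,
nor that $\Nu$ itself converges as $\Gamma\to\infty$. The most pressing question is
whether time-dependent flows obey a power law at every $\Gamma$. The exponential in
Eq.~(\ref{main}) comes from the commutator in Eq.~(\ref{comm}), which allows for
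chaotic mixing of charge down to very small scales. Steady planar flows cannot mix in
this way. Equation~(\ref{main}) uses the momentum equation only through the power
balance, so a natural next step is to ask whether the Coulomb force itself suppresses
such mixing.

\end{document}
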